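# Short proofs of confluence and strong normalization for the $\lambda\mu^{\mathbf T}$-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\lambda\mu^{\mathbf T}$-calculus of Geuvers, Krebbers and McKinna adds natural numbers and primitive recursion to Parigot's $\lambda\mu$-calculus. Its two principal theorems are confluence on raw terms and strong normalization of well-typed terms. We derive both, for the full set of rules, from one observation: the operation that fills a hole and contracts the resulting redex is monotone with respect to reduction. Confluence then follows from a six-clause structural map with the Z property. Strong normalization follows from one expansion lemma and a three-line interpretation of types. No parallel reduction, family of reducibility candidates or postponement argument is needed.

## 1 Introduction

Control operators complicate the usual proofs of confluence and normalization, because a $\mu$-abstraction absorbs its surroundings one piece at a time, while two simplification rules may remove it along the way. In the calculus $\lambda\mu^{\mathbf T}$ of Geuvers, Krebbers and McKinna [GKM12], those surroundings include successors and recursors as well as arguments.

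This paper gives short, self-contained proofs of the two principal theorems of [GKM12]. Reduction is confluent on raw terms (Theorem 3.6), and every well-typed term is strongly normalizing (Theorem 4.8).

### 1.1 Our approach

Except for $(\mu\eta)$, every rule of $\lambda\mu^{\mathbf T}$ rewrites an expression $G[t]$, where $G$ is a context of depth one. Write $G\langle t\rangle$ for the contractum of $G[t]$ if it is a redex, and for $G[t]$ itself otherwise. Our key lemma says that reducing $G$ or $t$, by any rule including $(\mu\eta)$, reduces $G\langle t\rangle$.

For confluence we traverse a term once, replacing each $G[-]$ by $G\langle-\rangle$ and deleting the $\mu\eta$-redexes of the original term. This map has six clauses. In [GKM12] the same work is done by a parallel reduction with fifteen rules, a classification of terms into ten shapes using $\eta$-contexts, and a complete development with nineteen clauses.

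For strong normalization, the key lemma gives a single expansion lemma for all redexes $G[t]$. We interpret a type by a set of continuations, taking at type $\mathsf N$ those that terminate on every numeral. This replaces the two inductively generated families of candidates in [GKM12], the division of the rules into two groups, and the postponement argument that reunites them.

### 1.2 Related work

Py [Py98] proved confluence of $\lambda\mu$ using Aczel's generalized parallel reduction [Acz78] and postponement. Van Bakel [Bak23] applies Aczel's method to an extension with negation. Baba, Hirokawa and Fujita [BHF01] gave a complete development for $\lambda\mu$ without $(\mu\eta)$, which [GKM12] extends.

The Z property, and the fact that it implies confluence, are due to Dehornoy and van Oostrom [DO08, Oos21]. Contracting redexes from the leaves upwards is the idea of superdevelopments [Acz78, Raa93]. For $\beta$-reduction, our operation $G\langle t\rangle$ is the one used by Nagele, van Oostrom and Sternagel [NOS16], and our confluence proof follows their plan.

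The closest confluence proof is that of Honda, Nakazawa and Fujita [HNF21], for call-by-name and call-by-value $\lambda\mu$ without datatypes. When both simplification rules are present they use the compositional Z theorem [NF16], and report that a one-pass map is hard to obtain. Definition 3.1 is such a map for the call-by-name calculus, with datatypes included. Its new ingredient is to test for $\mu\eta$-redexes before the recursive calls and for all other redexes after them. Our comparison with [Py98] and [HNF21] concerns their methods, as we have not checked their full texts.

Our interpretation of types is an instance of the orthogonality method of Parigot [Par97], Krivine [Kri09], and Lindley and Stark [LS05]. In particular, the interpretation of $\mathsf N$ is the $\top\top$-lifting of the numerals. Battyányi and Nour [BN23] already avoid postponement for a $\lambda\mu$-calculus without datatypes, using saturated sets of typable terms. What we add is the derivation of all the required expansion properties from the lemma that also gives confluence. Krebbers [Kre12] obtains short proofs for a different calculus with datatypes and control, which has no structural substitution.

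### 1.3 Outline

- Section 2 recalls the calculus and proves the monotonicity lemma.
- Section 3 proves confluence.
- Section 4, which is independent of Section 3, proves strong normalization.

## 2 The $\lambda\mu^{\mathbf T}$-calculus

**Definition 2.1.** *Types*, *terms* and *commands* are given by
$$
\begin{aligned}
\rho,\sigma,\tau &::= \mathsf N \mid \sigma\to\tau\\
t,r,s,u &::= x \mid \lambda x.t \mid t\,u \mid \mu\alpha.c \mid 0 \mid \mathsf S\,t \mid \mathsf{nrec}\ r\ s\ t\\
c,d &::= [\alpha]t.
\end{aligned}
$$
An *expression* $e$ is a term or a command, and $\mathrm{FV}(e)$ is its set of free variables of both kinds. The *numerals* are $\underline n := \mathsf S^n0$. An *abstraction* is a term $\lambda x.t$ or $\mu\alpha.c$.

We write $\equiv$ for identity up to renaming of bound variables, and always choose bound variables fresh. Type annotations are disregarded, as they are in the reduction rules of [GKM12]. Erasing annotations preserves reduction steps, so strong normalization transfers to annotated terms.

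**Definition 2.2.** The judgments $\Gamma;\Delta\vdash t:\rho$ and $\Gamma;\Delta\vdash c$ are generated by the following rules. Environments are shown only where they change.

- (var) If $x:\rho\in\Gamma$, then $x:\rho$.
- (lambda) If $\Gamma,x:\sigma;\Delta\vdash t:\tau$, then $\Gamma;\Delta\vdash\lambda x.t:\sigma\to\tau$.
- (app) If $t:\sigma\to\tau$ and $u:\sigma$, then $t\,u:\tau$.
- (zero) $0:\mathsf N$.
- (suc) If $t:\mathsf N$, then $\mathsf S\,t:\mathsf N$.
- (nrec) If $r:\rho$, $s:\mathsf N\to\rho\to\rho$ and $t:\mathsf N$, then $\mathsf{nrec}\ r\ s\ t:\rho$.
- (act) If $\Gamma;\Delta,\alpha:\rho\vdash c$, then $\Gamma;\Delta\vdash\mu\alpha.c:\rho$.
- (pas) If $t:\rho$ and $\alpha:\rho\in\Delta$, then $\vdash[\alpha]t$.

**Definition 2.3.** *Frames* $F$, *layers* $G$ and *continuations* $K$ are given by
$$
F ::= \Box\,u \mid \mathsf S\,\Box \mid \mathsf{nrec}\ r\ s\ \Box
\qquad G ::= F \mid [\alpha]\Box
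\qquad K ::= [\alpha]\Box \mid KF.
$$
A *context* $C$ is a frame or a continuation. We write $C[t]$ for the result of filling its hole, where $(KF)[t] := K[F[t]]$. We abbreviate $([\alpha]\Box)F$ to $[\alpha]F$.

The terms $u,r,s$ in the frames of $C$ are its *side terms*. Every application, successor, recursor term and command is $G[t]$ for a unique layer $G$ and term $t$.

**Definition 2.4.** A *substitution* $\theta$ maps $\lambda$-variables to terms and $\mu$-variables to continuations, with $\theta(x)\equiv x$ and $\theta(\alpha)\equiv[\alpha]\Box$ for all but finitely many variables. It acts on expressions by
$$x\theta := \theta(x) \qquad\qquad ([\alpha]t)\theta := \theta(\alpha)[t\theta]$$
and commutes with the other constructors, avoiding capture. It acts on contexts likewise, with $([\alpha]\Box)\theta := \theta(\alpha)$, so that $(C[t])\theta\equiv(C\theta)[t\theta]$.

The structural substitution $e[\alpha:=\gamma E]$ of [GKM12] is our $e[\alpha:=[\gamma]E]$.

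**Fact 2.5.** Applying $\theta$ and then $\theta'$ amounts to applying the substitution $x\mapsto\theta(x)\theta'$, $\alpha\mapsto\theta(\alpha)\theta'$. In particular, for $x$ and $\alpha$ fresh for $\theta$,
$$(e[x:=u])\theta\equiv(e\theta)[x:=u\theta]\qquad\quad (e[\alpha:=K])\theta\equiv(e\theta)[\alpha:=K\theta].$$

*Proof.* By induction on the expression, using $(K[t])\theta'\equiv(K\theta')[t\theta']$ for commands. ∎

**Definition 2.6.** Reduction $\to$ is the compatible closure of these rules.
$$
\begin{aligned}
(\lambda x.t)\,u &\to t[x:=u] &&&&(\beta)\\
\mathsf{nrec}\ r\ s\ 0 &\to r &&&&(0)\\
\mathsf{nrec}\ r\ s\ \underline{n+1} &\to s\ \underline n\ (\mathsf{nrec}\ r\ s\ \underline n) &&&&(\mathsf S)\\
F[\mu\alpha.c] &\to \mu\gamma.c[\alpha:=[\gamma]F] &&\gamma\text{ fresh} &&(\mu)\\
[\gamma]\mu\alpha.c &\to c[\alpha:=[\gamma]\Box] &&&&(\mu i)\\
\mu\alpha.[\alpha]t &\to t &&\alpha\notin\mathrm{FV}(t) &&(\mu\eta)
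\end{aligned}
$$
Its transitive closure is $\to^+$ and its reflexive transitive closure is $\twoheadrightarrow$. A step $C\to C'$ is a step in one side term of $C$.

The three instances of $(\mu)$ are the rules $(\mu R)$, $(\mu\mathsf S)$ and $(\mu\mathsf N)$ of [GKM12]. A *redex* is an expression that is itself a left-hand side. If $G[t]$ is a redex, then exactly one rule applies to it, and $t$ is an abstraction or a numeral. Reduction creates no free variables.

**Definition 2.7.** Let $G\langle t\rangle$ be the contractum of $G[t]$ if $G[t]$ is a redex, and $G[t]$ otherwise. Extend this to continuations by $(KF)\langle t\rangle := K\langle F\langle t\rangle\rangle$.

The rule $(\mu\eta)$ overlaps with the others in two ways.

**Fact 2.8.** Let $\alpha\notin\mathrm{FV}(u)$.

1. $G\langle\mu\alpha.[\alpha]u\rangle$ is either $G[u]$ or a $\mu\eta$-redex $\mu\gamma.[\gamma]G[u]$.
2. If $[\alpha]u$ is a redex with contractum $d$, then $\mu\alpha.d\equiv u$.

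*Proof.* The alternatives in (1) are the results of $(\mu i)$ and $(\mu)$. In (2) we have $u\equiv\mu\gamma.c$, and $d$ is $c$ with $\gamma$ renamed to $\alpha$. ∎

**Lemma 2.9.**

1. $C[t]\twoheadrightarrow C\langle t\rangle$.
2. $K\langle\mu\alpha.c\rangle\equiv c[\alpha:=K]$.
3. $(G\langle t\rangle)\theta\twoheadrightarrow(G\theta)\langle t\theta\rangle$, and the two sides are identical if $G[t]$ is a redex.

*Proof.*

1. Go through the layers of $C$ from the inside out, taking zero or one step at each.
2. By induction on $K$. The base case is $(\mu i)$. For $KF$, the induction hypothesis and Fact 2.5 give
$$K\langle\mu\gamma.c[\alpha:=[\gamma]F]\rangle\equiv c[\alpha:=[\gamma]F][\gamma:=K]\equiv c[\alpha:=KF].$$
3. If $G[t]$ is not a redex, use (1). If it is a redex and $G$ is a frame, then $(G\theta)[t\theta]$ is a redex for the same rule, and the identity follows from Fact 2.5. Otherwise $G\equiv[\gamma]\Box$ and $t\equiv\mu\alpha.c$, and both sides are $(c\theta)[\alpha:=\theta(\gamma)]$ by Fact 2.5 and (2). ∎

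**Lemma 2.10.**

1. If $e\to e'$, then $e\theta\to^+e'\theta$.
2. If $u\to u'$, then $e[x:=u]\twoheadrightarrow e[x:=u']$. If $K\to K'$, then $e[\alpha:=K]\twoheadrightarrow e[\alpha:=K']$.

*Proof.* Substitution never discards the hole of a context, so for (1) it suffices to consider a step at the root. A $(\mu\eta)$-step remains one. For a redex $G[t]$, Lemma 2.9 gives
$$(G[t])\theta\equiv(G\theta)[t\theta]\twoheadrightarrow(G\theta)\langle t\theta\rangle\equiv(G\langle t\rangle)\theta.$$
This takes at least one step, since the innermost layer of $G\theta$ forms a redex with $t\theta$. Part (2) follows by induction on $e$. ∎

Both main proofs rest on the next lemma.

**Lemma 2.11 (Monotonicity).** If $C\twoheadrightarrow C'$ and $t\twoheadrightarrow t'$, then $C\langle t\rangle\twoheadrightarrow C'\langle t'\rangle$.

*Proof.* By iteration, it suffices to treat one layer $G$ and one step, taken in $G$ or in $t$.

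1. Suppose $G[t]$ is not a redex. Then $G\langle t\rangle\equiv G[t]\to G'[t']\twoheadrightarrow G'\langle t'\rangle$.
2. Suppose $G[t]$ is a redex and the step is not at the root of $t$. Numerals are normal, so the step is in a side term of $G$ or in the body of the abstraction $t$. Hence $G'[t']$ is a redex for the same rule, and the first contractum reduces to the second by Lemma 2.10.
3. Suppose $G[t]$ is a redex and the step is at the root of $t$. It must be a $(\mu\eta)$-step $t\equiv\mu\alpha.[\alpha]t'\to t'$. By Fact 2.8(1), $G\langle t\rangle\twoheadrightarrow G[t']\twoheadrightarrow G\langle t'\rangle$. ∎

## 3 Confluence of $\lambda\mu^{\mathbf T}$

In this section expressions need not be typable. We construct a map $e\mapsto e^\bullet$ with the *Z property*: $e\to e'$ implies $e'\twoheadrightarrow e^\bullet\twoheadrightarrow e'^\bullet$.

**Definition 3.1.** Define $e^\bullet$ by structural recursion, where $C^\bullet$ is obtained by applying the map to the side terms of $C$.
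$$
\begin{aligned}
x^\bullet &:= x\\
0^\bullet &:= 0\\
(\lambda x.t)^\bullet &:= \lambda x.t^\bullet\\
(G[t])^\bullet &:= G^\bullet\langle t^\bullet\rangle\\
(\mu\alpha.[\alpha]t)^\bullet &:= t^\bullet &&\text{if }\alpha\notin\mathrm{FV}(t)\\
(\mu\alpha.c)^\bullet &:= \mu\alpha.c^\bullet &&\text{if }\mu\alpha.c\text{ is not a }\mu\eta\text{-redex}
\end{aligned}
$$

Iterating the fourth clause gives $(C[t])^\bullet\equiv C^\bullet\langle t^\bullet\rangle$ for every context $C$, and $\underline n^\bullet\equiv\underline n$.

**Example 3.2.** It matters that the last two clauses inspect $c$ rather than $c^\bullet$. With $I:=\lambda y.y$, consider the step
$$(\mu\alpha.[\gamma](\lambda x.\mu\delta.[\alpha]x)\,I)\,z\ \to\ \mu\alpha.[\gamma](\lambda x.\mu\delta.[\alpha]x\,z)\,I.$$
Our map sends both sides to $\mu\alpha.[\alpha]I\,z$. A map that tested for $(\mu\eta)$ after the recursive call would send the left side to $z$ and the right side to $I\,z$, violating the Z property.

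**Lemma 3.3.**

1. $e\twoheadrightarrow e^\bullet$.
2. $\mu\alpha.c^\bullet\twoheadrightarrow(\mu\alpha.c)^\bullet$.

*Proof.* Part (1) is by induction on $e$, using Lemma 2.9(1) for the fourth clause and $(\mu\eta)$ for the fifth.

In (2) the two sides are identical unless $c\equiv[\alpha]t$ with $\alpha\notin\mathrm{FV}(t)$. In that case the right side is $t^\bullet$, and $\alpha\notin\mathrm{FV}(t^\bullet)$ by (1). If $[\alpha]t^\bullet$ is a redex, then $\mu\alpha.c^\bullet\equiv t^\bullet$ by Fact 2.8(2). Otherwise $\mu\alpha.c^\bullet\equiv\mu\alpha.[\alpha]t^\bullet\to t^\bullet$. ∎

Let $\theta^\bullet$ be the substitution obtained by applying the map to all values of $\theta$.

**Lemma 3.4.** $e^\bullet\theta^\bullet\twoheadrightarrow(e\theta)^\bullet$.

*Proof.* By induction on $e$. For $x$ and $0$ the two sides are identical, and for $\lambda x.t$ the induction hypothesis suffices.

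1. Let $e\equiv\mu\alpha.[\alpha]t$ be a $\mu\eta$-redex. Then so is $e\theta\equiv\mu\alpha.[\alpha]t\theta$, and the claim is the induction hypothesis for $t$.
2. Let $e\equiv\mu\alpha.c$ be any other $\mu$-abstraction. The induction hypothesis and Lemma 3.3(2) give $\mu\alpha.c^\bullet\theta^\bullet\twoheadrightarrow\mu\alpha.(c\theta)^\bullet\twoheadrightarrow(\mu\alpha.c\theta)^\bullet$.
3. Let $e\equiv G[t]$. We have $G^\bullet\theta^\bullet\twoheadrightarrow(G\theta)^\bullet$: for a frame this is the induction hypothesis for its side terms, and for $[\alpha]\Box$ both sides are $\theta(\alpha)^\bullet$. By Lemma 2.9(3), the induction hypothesis for $t$, and monotonicity,
$$(G^\bullet\langle t^\bullet\rangle)\theta^\bullet\twoheadrightarrow(G^\bullet\theta^\bullet)\langle t^\bullet\theta^\bullet\rangle\twoheadrightarrow(G\theta)^\bullet\langle(t\theta)^\bullet\rangle\equiv(e\theta)^\bullet.$$ ∎

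**Lemma 3.5 (Z property).** If $e\to e'$, then $e'\twoheadrightarrow e^\bullet\twoheadrightarrow e'^\bullet$.

*Proof.* By induction on $e$. The terms $x$ and $0$ have no reducts, and for $\lambda x.t$ the induction hypothesis suffices.

1. Let $e\equiv\mu\alpha.[\alpha]t$ be a $\mu\eta$-redex, so $e^\bullet\equiv t^\bullet$. If the step contracts $e$ or $[\alpha]t$, then $e'\equiv t$, in the latter case by Fact 2.8(2), and Lemma 3.3(1) applies. Otherwise $e'$ is a $\mu\eta$-redex $\mu\alpha.[\alpha]t'$ with $t\to t'$. The induction hypothesis then gives $e'\to t'\twoheadrightarrow t^\bullet\twoheadrightarrow t'^\bullet\equiv e'^\bullet$.

2. Let $e\equiv\mu\alpha.c$ be any other $\mu$-abstraction. Then $e'\equiv\mu\alpha.c'$ with $c\to c'$. By the induction hypothesis and Lemma 3.3(2),
$$e'\twoheadrightarrow\mu\alpha.c^\bullet\equiv e^\bullet\twoheadrightarrow\mu\alpha.c'^\bullet\twoheadrightarrow e'^\bullet.$$

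3. Let $e\equiv G[t]\to G'[t']$ by a step in $G$ or $t$. Use the induction hypothesis for the component that changes, and Lemma 3.3(1) for the others. With Lemma 2.9(1) and monotonicity this gives
$$G'[t']\twoheadrightarrow G^\bullet[t^\bullet]\twoheadrightarrow G^\bullet\langle t^\bullet\rangle\twoheadrightarrow G'^\bullet\langle t'^\bullet\rangle.$$

4. Let $e\equiv G[t]$ be the contracted redex. By Lemma 3.3(1) and monotonicity, $e'\equiv G\langle t\rangle\twoheadrightarrow G^\bullet\langle t^\bullet\rangle\equiv e^\bullet$. We check $e^\bullet\twoheadrightarrow e'^\bullet$ for each rule.
   - $(\beta)$ For $e\equiv(\lambda x.s)u$, Lemma 3.4 gives $e^\bullet\equiv s^\bullet[x:=u^\bullet]\twoheadrightarrow(s[x:=u])^\bullet$.
   - $(0)$ Here $e^\bullet\equiv r^\bullet\equiv e'^\bullet$.
   - $(\mathsf S)$ Three uses of Lemma 2.9(1) give
   $$e^\bullet\equiv s^\bullet\,\underline n\,(\mathsf{nrec}\ r^\bullet\,s^\bullet\,\underline n)\twoheadrightarrow(s\,\underline n)^\bullet\,(\mathsf{nrec}\ r\ s\ \underline n)^\bullet\twoheadrightarrow e'^\bullet.$$
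   - $(\mu)$ or $(\mu i)$, where $t\equiv\mu\alpha.[\alpha]u$ is a $\mu\eta$-redex. By Fact 2.8(1), $e'^\bullet\equiv(G[u])^\bullet\equiv G^\bullet\langle u^\bullet\rangle\equiv e^\bullet$.
   - $(\mu i)$, for any other $t\equiv\mu\alpha.c$. Lemma 3.4 gives $e^\bullet\equiv c^\bullet[\alpha:=[\gamma]\Box]\twoheadrightarrow e'^\bullet$.
   - $(\mu)$, for any other $t\equiv\mu\alpha.c$. Lemmas 3.4 and 3.3(2) give
   $$e^\bullet\equiv\mu\gamma.c^\bullet[\alpha:=[\gamma]G^\bullet]\twoheadrightarrow\mu\gamma.(c[\alpha:=[\gamma]G])^\bullet\twoheadrightarrow e'^\bullet.$$ ∎

The remaining step is the general argument of Dehornoy and van Oostrom.

**Theorem 3.6 (Confluence).** If $e\twoheadrightarrow e_1$ and $e\twoheadrightarrow e_2$, then $e_1$ and $e_2$ have a common reduct.

*Proof.* Put $e^{(0)}:=e$ and $e^{(n+1)}:=(e^{(n)})^\bullet$. By Lemma 3.3(1) we have $e^{(n)}\twoheadrightarrow e^{(n+1)}$. So it suffices to show that every $n$-step reduct of $e$ reduces to $e^{(n)}$.

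This is trivial for $n=0$. Suppose that $e'\twoheadrightarrow e^{(n)}$ and $e'\to e''$. The first half of Lemma 3.5 gives $e''\twoheadrightarrow e'^\bullet$. The second half, applied to each step of $e'\twoheadrightarrow e^{(n)}$, gives $e'^\bullet\twoheadrightarrow e^{(n+1)}$. ∎

## 4 Strong normalization of $\lambda\mu^{\mathbf T}$

Let $\mathsf{SN}$ be the set of expressions that have no infinite reduction sequence. It is closed under reduction and under taking subexpressions. We call a context *strongly normalizing* if its side terms are in $\mathsf{SN}$.

### 4.1 Expansion

**Fact 4.1.**

1. If $e\theta\in\mathsf{SN}$, then $e\in\mathsf{SN}$.
2. An abstraction whose body is in $\mathsf{SN}$ is in $\mathsf{SN}$.

*Proof.* Part (1) follows from Lemma 2.10(1). For (2), a reduction sequence stays inside the body until, possibly, a $(\mu\eta)$-step at the root yields a subterm of a reduct of the body. ∎

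**Fact 4.2.** If $t$ is neither an abstraction nor a numeral, then every step from $K[t]$ takes place in $t$ or in a side term of $K$.

*Proof.* No $G[t]$ is a redex, and each $F[t]$ is again neither an abstraction nor a numeral. The claim follows by induction on $K$. ∎

**Lemma 4.3 (Expansion).** Let $D$ be a continuation and $G$ a frame, or let $D\equiv\Box$ and $G$ be any layer. If $G$ is strongly normalizing and $D[G\langle t\rangle]\in\mathsf{SN}$, then $D[G[t]]\in\mathsf{SN}$.

*Proof.* The side terms of $D$ are in $\mathsf{SN}$, being subterms of $D[G\langle t\rangle]$. The term $t$ is a subterm of $G\langle t\rangle$, or a numeral, or an abstraction whose body has a substitution instance in $G\langle t\rangle$. So $t\in\mathsf{SN}$ by Fact 4.1. We may therefore use well-founded induction on the triple $(D,G,t)$, which decreases when one component takes a step.

If $G[t]$ is not a redex, then $G[t]\equiv G\langle t\rangle$ and we are done. If it is a redex, it is neither an abstraction nor a numeral. By Fact 4.2, a one-step reduct of $D[G[t]]$ then has one of two forms.

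1. It is $D[G\langle t\rangle]$, which is in $\mathsf{SN}$ by assumption.
2. It is $D'[G'[t']]$ for a smaller triple. Monotonicity gives $D[G\langle t\rangle]\twoheadrightarrow D'[G'\langle t'\rangle]$, so the latter is in $\mathsf{SN}$. By the induction hypothesis, $D'[G'[t']]\in\mathsf{SN}$. ∎

**Corollary 4.4.** If $K$ is strongly normalizing and $c[\alpha:=K]\in\mathsf{SN}$, then $K[\mu\alpha.c]\in\mathsf{SN}$.

*Proof.* By induction on $K$, for all $\mu\alpha.c$. For $K\equiv[\gamma]\Box$ this is Lemma 4.3 with $D\equiv\Box$.

For $K\equiv K'F$, put $d:=c[\alpha:=[\gamma]F]$ with $\gamma$ fresh. Then $d[\gamma:=K']\equiv c[\alpha:=K]$, so $K'[\mu\gamma.d]\in\mathsf{SN}$ by the induction hypothesis. Since $\mu\gamma.d\equiv F\langle\mu\alpha.c\rangle$, Lemma 4.3 gives the result. ∎

### 4.2 Reducibility

**Definition 4.5.** By recursion on $\rho$, define a set $\|\rho\|$ of continuations and a set $|\rho|$ of terms.
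$$
\begin{aligned}
\|\mathsf N\| &:= \{K \mid K[\underline n]\in\mathsf{SN}\text{ for all }n\}\\
\|\sigma\to\tau\| &:= \{K(\Box\,u) \mid u\in|\sigma|,\ K\in\|\tau\|\}\\
|\rho| &:= \{t \mid K[t]\in\mathsf{SN}\text{ for all }K\in\|\rho\|\}
\end{aligned}
$$

Directly from the definition, every numeral is in $|\mathsf N|$, and
$$t\in|\sigma\to\tau|\quad\text{iff}\quad t\,u\in|\tau|\text{ for all }u\in|\sigma|.\tag{a}$$
By Lemma 4.3, for a strongly normalizing frame $F$,
$$F\langle t\rangle\in|\rho|\quad\text{implies}\quad F[t]\in|\rho|.\tag{b}$$

**Lemma 4.6.** For every type $\rho$:

1. $\|\rho\|$ is a non-empty set of strongly normalizing continuations.
2. $|\rho|\subseteq\mathsf{SN}$, and $|\rho|$ contains all $\lambda$-variables.

*Proof.* For each $\rho$, part (1) implies part (2). Indeed, a term $t\in|\rho|$ is a subterm of some $K[t]\in\mathsf{SN}$, and Fact 4.2 gives $K[x]\in\mathsf{SN}$ for every strongly normalizing $K$.

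We prove (1) by induction on $\rho$. The set $\|\mathsf N\|$ contains $[\alpha]\Box$, and the side terms of any $K\in\|\mathsf N\|$ are subterms of $K[0]\in\mathsf{SN}$. For $\sigma\to\tau$, use (2) for $\sigma$ and (1) for $\tau$. ∎

**Lemma 4.7.** Suppose that $\theta(x)\in|\sigma|$ for all $x:\sigma\in\Gamma$, and $\theta(\alpha)\in\|\sigma\|$ for all $\alpha:\sigma\in\Delta$. Then $\Gamma;\Delta\vdash t:\rho$ implies $t\theta\in|\rho|$, and $\Gamma;\Delta\vdash c$ implies $c\theta\in\mathsf{SN}$.

*Proof.* By induction on the derivation, for all such $\theta$.

- (var), (zero) These are immediate.
- (lambda) Let $u\in|\sigma|$, so $u\in\mathsf{SN}$. The induction hypothesis for $\theta$ extended by $x:=u$ gives $(t\theta)[x:=u]\in|\tau|$. Hence $(\lambda x.t\theta)\,u\in|\tau|$ by (b), and we conclude by (a).
- (app) Use the induction hypotheses and (a).
- (suc) If $K\in\|\mathsf N\|$, then $K(\mathsf S\,\Box)\in\|\mathsf N\|$, because the successor of a numeral is a numeral. Since $t\theta\in|\mathsf N|$, we get $K[\mathsf S\,(t\theta)]\in\mathsf{SN}$.
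- (nrec) The frame $F:=\mathsf{nrec}\ (r\theta)\ (s\theta)\ \Box$ is strongly normalizing by the induction hypotheses and Lemma 4.6. We show $F[\underline n]\in|\rho|$ by induction on $n$. By (b) it suffices to observe that $F\langle0\rangle\equiv r\theta\in|\rho|$, and that $F\langle\underline{n+1}\rangle\equiv(s\theta)\,\underline n\,(F[\underline n])\in|\rho|$ by (a). It follows that $KF\in\|\mathsf N\|$ for every $K\in\|\rho\|$. Since $t\theta\in|\mathsf N|$, we get $K[F[t\theta]]\in\mathsf{SN}$.
- (act) Let $K\in\|\rho\|$. The induction hypothesis for $\theta$ extended by $\alpha:=K$ gives $(c\theta)[\alpha:=K]\in\mathsf{SN}$. By Lemma 4.6 and Corollary 4.4, $K[\mu\alpha.c\theta]\in\mathsf{SN}$.
- (pas) We have $\theta(\alpha)\in\|\rho\|$ and $t\theta\in|\rho|$, so $([\alpha]t)\theta\equiv\theta(\alpha)[t\theta]\in\mathsf{SN}$. ∎

**Theorem 4.8 (Strong normalization).** If $\Gamma;\Delta\vdash t:\rho$, then $t\in\mathsf{SN}$.

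*Proof.* Let $\theta$ fix all $\lambda$-variables and send each $\alpha:\sigma\in\Delta$ to some member of $\|\sigma\|$. By Lemma 4.6, such a $\theta$ exists and meets the hypotheses of Lemma 4.7. Thus $t\theta\in|\rho|\subseteq\mathsf{SN}$, and $t\in\mathsf{SN}$ by Fact 4.1(1). ∎

## 5 Conclusions and further work

Both theorems follow from the monotonicity of $G\langle t\rangle$, and neither needs a separate phase for the simplification rules. The rule $(\mu i)$ is one more contraction of a layer against a term, and the overlaps of $(\mu\eta)$ with the other rules are confined to Fact 2.8.

The argument uses that an application decomposes as $G[t]$ in only one way. In a call-by-value calculus with additional frames $v\,\Box$ this is no longer automatic. We leave open whether the method adapts to that setting.

## References

- [Acz78] P. Aczel. *A general Church–Rosser theorem.* Technical report, University of Manchester, 1978.
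- [Bak23] S. van Bakel. Adding negation to lambda mu. *Logical Methods in Computer Science* 19(2), 2023.
- [BHF01] K. Baba, S. Hirokawa and K. Fujita. Parallel reduction in type free λμ-calculus. *ENTCS* 42, 2001.
- [BN23] P. Battyányi and K. Nour. Normalization properties of λμ-calculus using realizability semantics. arXiv:2311.04370, 2023.
- [DO08] P. Dehornoy and V. van Oostrom. Z, proving confluence by monotonic single-step upperbound functions. *Logical Models of Reasoning and Computation*, 2008.
- [GKM12] H. Geuvers, R. Krebbers and J. McKinna. The $\lambda\mu^{\mathbf T}$-calculus. arXiv:1204.0347, 2012.
- [HNF21] Y. Honda, K. Nakazawa and K. Fujita. Confluence proofs of lambda-mu-calculi by Z theorem. *Studia Logica* 109, 2021.
- [Kre12] R. Krebbers. A call-by-value λ-calculus with lists and control. arXiv:1210.3115, 2012.
- [Kri09] J.-L. Krivine. Realizability in classical logic. *Panoramas et Synthèses* 27, 2009.
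- [LS05] S. Lindley and I. Stark. Reducibility and ⊤⊤-lifting for computation types. *TLCA 2005*, LNCS 3461, 262–277.
- [NF16] K. Nakazawa and K. Fujita. Compositional Z: confluence proofs for permutative conversion. *Studia Logica* 104, 2016.
- [NOS16] J. Nagele, V. van Oostrom and C. Sternagel. A short mechanized proof of the Church–Rosser theorem by the Z-property for the λβ-calculus in Nominal Isabelle. *IWC 2016*.
- [Oos21] V. van Oostrom. Z; syntax-free developments. *FSCD 2021*, LIPIcs 195, 24:1–24:22.
- [Par97] M. Parigot. Proofs of strong normalisation for second order classical natural deduction. *Journal of Symbolic Logic* 62(4), 1997.
- [Py98] W. Py. *Confluence en λμ-calcul.* PhD thesis, Université de Savoie, 1998.
- [Raa93] F. van Raamsdonk. Confluence and superdevelopments. *RTA 1993*, LNCS 690.
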